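\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\ulim}{\lim\nolimits_\omega}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fill}{FillArea}

\title[Sobolev ultralimits and Dehn functions]{A short route to Sobolev ultralimits and the stability of Dehn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

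\begin{abstract}
We give short proofs of the theorems of Ikonen--Wenger on ultralimits of Sobolev maps and on the stability of Dehn functions under ultralimits of length spaces. The ultralimit is obtained as an $L^p$-limit of step maps. Stability is deduced from an estimate in a single metric space: a Sobolev disc bounded by an $L$-Lipschitz curve can be replaced by one with the same trace and the same area, whose energy is controlled by that area and by $L^2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
Every sequence of pointed metric spaces $(X_m,d_m,o_m)$ has an ultralimit $X_\omega$ with respect to a non-principal ultrafilter $\omega$ on $\N$. No compactness is required, which explains the role of ultralimits in geometric group theory and in the study of upper curvature bounds \cite{vdDW84,Gro93}. Maps pass to the limit as well, provided that they are uniformly Lipschitz. A sequence $\phi_m\colon(X_m,o_m)\to(Y_m,q_m)$ is called \emph{Lipschitz bounded} if both $\LIP(\phi_m)$ and $d_m(q_m,\phi_m(o_m))$ are bounded in $m$. Its \emph{pointwise ultralimit} is the map $\phi_\omega([x_m])=[\phi_m(x_m)]$.

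Variational problems usually provide integral bounds only. Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $1<p<\infty$, the ultrafilter $\omega$ is fixed, and all target spaces are complete. A sequence of Sobolev maps $u_m\in W^{1,p}(\Omega,X_m)$ is \emph{$p$-bounded} if
\[
 \sup_m\big(\|d_m(o_m,u_m)\|_{L^p(\Omega)}^p+E_+^p(u_m)\big)<\infty,
\]
where $E_+^p$ is the Reshetnyak energy; see Section~\ref{sec:sobolev}. Guo and Wenger \cite{GW20} constructed ultralimits of suitable subsequences of such sequences. Ikonen and Wenger \cite{IW26} removed the passage to a subsequence and used the resulting limit to show that upper bounds on Dehn functions are inherited by ultralimits. Cakovi\'c and Soultanis \cite{CS26} have since extended the construction of the limit map to varying domains, with applications to tangents of Sobolev maps.

The purpose of this paper is to prove the main theorems of \cite{IW26}, in their full generality, by simpler means.

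\subsection{Ultralimits of Sobolev maps}
The first two statements are \cite[Theorems 1.1 and 1.2]{IW26}.

\begin{theorem}\label{thm:construction}
One can assign to each $p$-bounded sequence $(u_m\colon\Omega\to X_m)$ a map $u_\omega\in W^{1,p}(\Omega,X_\omega)$ so that the following hold.
\begin{enumerate}
\item For Lipschitz bounded $(u_m)$, we have $u_\omega(z)=[u_m(z)]$ for almost every $z\in\Omega$.
\item For Lipschitz bounded $(\phi_m\colon X_m\to Y_m)$, the sequence $(\phi_m\circ u_m)$ is $p$-bounded and is assigned the map $\phi_\omega\circ u_\omega$.
\item Any two $p$-bounded sequences $(u_m)$, $(v_m)$ with the same targets satisfy
\[
 \|d_\omega(u_\omega,v_\omega)\|_{L^p(\Omega)}=\ulim\|d_m(u_m,v_m)\|_{L^p(\Omega)}.
\]
\end{enumerate}
These properties determine the assignment up to equality almost everywhere.
\end{theorem}

\begin{theorem}\label{thm:properties}
Let $(u_m\colon\Omega\to X_m)$ and $(v_m\colon\Omega\to X_m)$ be $p$-bounded.
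\begin{enumerate}\setcounter{enumi}{3}
\item Each lower semicontinuous energy satisfies $E^p(u_\omega)\le\ulim E^p(u_m)$.
\item If $p\ge n$, each lower semicontinuous volume satisfies $\Vol(u_\omega)\le\ulim\Vol(u_m)$.
\item We have $\|d_\omega(\tr u_\omega,\tr v_\omega)\|_{L^p(\partial\Omega)}=\ulim\|d_m(\tr u_m,\tr v_m)\|_{L^p(\partial\Omega)}$.
\item If $\tr u_m=\gamma_m$ almost everywhere for an equi-continuous and equi-bounded sequence $(\gamma_m\colon\partial\Omega\to X_m)$, then $\tr u_\omega$ agrees almost everywhere with the pointwise ultralimit $\gamma_\omega$.
\end{enumerate}
\end{theorem}

\subsection{Stability of Dehn functions}
Let $\D\subset\C$ be the open unit disc, and give its boundary $\Sone$ the angular metric. For a definition of area $\mu$ (see Section~\ref{sec:area}) and a Lipschitz curve $\gamma\colon\Sone\to X$, put
\[
 \Fill^\mu_X(\gamma)=\inf\{\Area^\mu(u): u\in W^{1,2}(\D,X),\ \tr u=\gamma\}.
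\]
The \emph{Dehn function} $\delta_X^\mu(r)$ is the supremum of $\Fill_X^\mu(\gamma)$ over Lipschitz curves of length $\ell(\gamma)\le r$. We drop $\mu$ when the Hausdorff area is meant.

Lytchak, Wenger and Young \cite{LWY20} proved that local quadratic isoperimetric inequalities pass to ultralimits of proper length spaces. The case of general spaces and general bounds was raised in \cite[Problem 1]{SW25} and settled in \cite[Theorem 1.3]{IW26}.

\begin{theorem}\label{thm:dehn}
Let $0<r_0\le\infty$ and let $\delta\colon(0,r_0)\to(0,\infty)$ be right-continuous. If the $X_m$ are complete pointed length spaces and $\delta_{X_m}\le\delta$ on $(0,r_0)$ for all $m$, then $\delta_{X_\omega}\le\delta$ on $(0,r_0)$.
\end{theorem}

We also prove the coarse form of this result for arbitrary lower semicontinuous areas, which is \cite[Theorem 7.2]{IW26}; see Theorem~\ref{thm:coarse}.

\subsection{Outlines of the proofs and additional results}
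In \cite{IW26}, the maps $u_m$ are approximated by Lipschitz maps into injective hulls, and one has to show that the limit returns to $X_\omega$. Both \cite{IW26} and \cite{CS26} work with limits of the sublevel sets of Haj{\l}asz gradients, which vary with $m$. We approximate instead by step maps on a partition of $\Omega$ that does not depend on $m$. Step maps take their values in $X_m$ itself, and their ultralimit is just the ultralimit of finitely many points. Properties (1)--(3) then follow from the triangle inequality, while uniqueness and the statements on traces reduce to real-valued functions. Finite approximation of this kind is the usual mechanism behind the Rellich--Kondrachov theorem; compare \cite[Theorem 1.13]{KS93} and \cite{GW20}. For semicontinuity we follow \cite{GW20,IW26} in placing the targets in a common space, but only finitely many points need to be matched for each target.

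The difficulty in Theorem~\ref{thm:dehn} is that area does not bound energy. In \cite{IW26} the discs are reparametrized by the metric version \cite{FW20} of Morrey's $\varepsilon$-conformality lemma, and this disturbs their boundary values. To compensate, a mapping cylinder is attached to each target as in \cite{Sta21,Cre22}. A three-point condition and the Courant--Lebesgue lemma then make the traces equi-continuous, and the limit disc is cut and refilled near its boundary to restore the parametrization. We replace all of these steps, including the use of \cite{FW20}, by the following estimate.

\begin{theorem}\label{thm:energy}
Let $X$ be a complete metric space, $\mu$ a definition of area, and $\varepsilon>0$. If the trace of $u\in W^{1,2}(\D,X)$ is an $L$-Lipschitz curve $\gamma$, then there is $v\in W^{1,2}(\D,X)$ with
\[
 \tr v=\gamma,\qquad \Area^\mu(v)=\Area^\mu(u),\qquad E_+^2(v)\le 2\Area^\mu(u)+230L^2+\varepsilon.
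\]
\end{theorem}

To prove it, we extend $u$ to the plane by $\gamma(z/|z|)$, which adds no area, and change coordinates by solving a Beltrami equation. Lowering the energy in this way is Morrey's idea \cite{Mor48}, and our extension is the mapping cylinder projected back to $X$. The additional observation is that the normalized change of coordinates is conformal outside $\D$, and hence moves no point by more than $3$, however distorted it is inside $\D$. It can therefore be interpolated with the identity on a fixed annulus at a fixed cost.

The same general plan, to improve a filling while keeping its boundary values, was carried out by Lytchak and Stadler \cite{LS26} for Lipschitz discs in $\mathrm{CAT}(\kappa)$ spaces. They obtain a Lipschitz bound from the intrinsic geometry of length-minimizing discs. Theorem~\ref{thm:energy} gives only an energy bound, but needs no geometric assumption on $X$.

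Taking the ultralimit of the improved discs gives the next result, from which Theorem~\ref{thm:dehn} follows.

\begin{theorem}\label{thm:filling}
Let $\mu$ be a lower semicontinuous area and let the $X_m$ be complete pointed metric spaces. Suppose that $(\gamma_m\colon\Sone\to X_m)$ is Lipschitz bounded, that each $\gamma_m$ is $L$-Lipschitz, and that $a=\ulim\Fill^\mu_{X_m}(\gamma_m)$ is finite. Then some $u\in W^{1,2}(\D,X_\omega)$ satisfies
\[
 \tr u=\gamma_\omega,\qquad \Area^\mu(u)\le a,\qquad E_+^2(u)\le 2a+230L^2.
\]
\end{theorem}

For length spaces, and without the energy bound, this is \cite[Theorems 1.7 and 7.1]{IW26}.

\subsection{Final remark and structure of the paper}
No result of \cite{IW26} is used below. Besides the basic theory of metric valued Sobolev maps, on which \cite{IW26} also rests, we need three classical facts about the plane: John's theorem on ellipses, the solvability of the smooth Beltrami equation, and Bieberbach's inequality $|a_2|\le2$. We do not revisit the applications in \cite{IW26} to $\mathrm{CAT}(\kappa)$ spaces and Gromov hyperbolicity.

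Sections~\ref{sec:prelim} and~\ref{sec:sobolev} collect the background. Step maps are studied in Section~\ref{sec:step} and give Theorems~\ref{thm:construction} and~\ref{thm:properties} in Section~\ref{sec:ultra}. Section~\ref{sec:energy}, which is independent of the two preceding sections, contains the proof of Theorem~\ref{thm:energy}. The stability results are deduced in Section~\ref{sec:stability}.

\section{Preliminaries}\label{sec:prelim}
We write $|Q|$ for the Lebesgue measure of a set $Q$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $B_r=\{z\in\C:|z|<r\}$.

\subsection{Ultralimits}
A property holds for \emph{$\omega$-almost every} $m$ if the set of indices where it holds belongs to $\omega$. Every sequence in $[0,\infty]$, and every bounded real sequence, has a limit $\ulim$ along $\omega$. The points of $X_\omega$ are the classes $[x_m]$ of sequences $x_m\in X_m$ that are \emph{bounded}, meaning that $\sup_m d_m(o_m,x_m)<\infty$. The metric is $d_\omega([x_m],[y_m])=\ulim d_m(x_m,y_m)$, and sequences at distance zero are identified. The space $X_\omega$ is complete. If $X_m=\R$ and $o_m=0$ for all $m$, then $X_\omega=\R$.

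A sequence of maps $f_m\colon K\to X_m$ is \emph{equi-bounded} if $d_m(o_m,f_m(z))$ is bounded in $m$ and $z$. If it is also equi-continuous, then $f_\omega(z)=[f_m(z)]$ is continuous, with the same modulus of continuity. If moreover $K$ is compact and $X_m=\R$, then $\ulim\sup_K|f_m-f_\omega|=0$, as one sees by testing on finite nets.

We will twice identify a map by its distance functions.

\begin{lemma}\label{lem:separate}
Let $f,g$ be maps from a measure space to a metric space $X$, with $f$ essentially separably valued. If for each $x\in X$ we have $d(x,f)=d(x,g)$ almost everywhere, then $f=g$ almost everywhere.
\end{lemma}

\begin{proof}
Choose a countable set $S\subset X$ whose closure contains almost every value of $f$. Outside a single null set, $d(f,g)\le d(f,x)+d(x,g)=2d(f,x)$ for all $x\in S$. Take the infimum over $x\in S$.
\end{proof}

\subsection{The Beltrami equation}
Let $\nu\in C_c^\infty(\D,\C)$ satisfy $\sup|\nu|<1$, and extend it by zero. Then there is an orientation-preserving $C^\infty$-diffeomorphism $\psi\colon\C\to\C$ with
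\[
 \psi_{\bar z}=\nu\,\psi_z\quad\text{on }\C,\qquad \psi(z)=z+O(1/z)\quad\text{as }z\to\infty.
\]
It is called the \emph{principal solution} for $\nu$; see \cite[Chapter 5]{AIM09}. The following estimates are classical (compare \cite[Section 2.10]{AIM09}). What matters for us is that they do not depend on $\nu$.

\begin{lemma}\label{lem:koebe}
The inverse $f=\psi^{-1}$ satisfies $|f(w)-w|\le3$ for all $w\in\C$. For $|w|>2$ we have $|f(w)|>1$ and $f$ is holomorphic near $w$. For $|w|\ge5$ we have $|f'(w)-1|\le1$.
\end{lemma}

\begin{proof}
The map $\psi$ is holomorphic outside $\overline\D$. For $c\in\psi(\overline\D)$, the function
\[
 \zeta\mapsto\frac1{\psi(1/\zeta)-c}=\zeta+c\,\zeta^2+\cdots
\]
is therefore holomorphic and injective on $\D$. Bieberbach's inequality \cite[Theorem 2.2]{Dur83} bounds the second coefficient of such a function by $2$, so $|c|\le2$. This proves the second assertion, and shows that $|\psi(z)-z|\le3$ on $\overline\D$. By the maximum principle the last bound also holds outside $\overline\D$, which gives the first assertion. The third is Cauchy's estimate for the function $f-\mathrm{id}$ on the disc of radius $3$ about $w$.
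\end{proof}

\section{Metric valued Sobolev mappings}\label{sec:sobolev}
This section lists the standard facts that we use. General references are \cite{KS93,HKST15,LW17}.

\subsection{Sobolev spaces and Haj{\l}asz gradients}
Let $X$ be complete. The space $L^p(\Omega,X)$ consists of the measurable, essentially separably valued maps $u$ with $d(x,u)\in L^p(\Omega)$ for some $x\in X$. It is complete for the metric $\|d(u,v)\|_p$. Following \cite{Res97}, such a map lies in $W^{1,p}(\Omega,X)$ if there is $\rho\in L^p(\Omega)$ such that, for each $1$-Lipschitz $h\colon X\to\R$, we have $h\circ u\in W^{1,p}(\Omega)$ and $|\nabla(h\circ u)|\le\rho$ almost everywhere. The energy $E_+^p(u)$ is the infimum of $\|\rho\|_p^p$ over such $\rho$. Since real-valued Lipschitz functions extend, neither notion changes when $X$ is isometrically embedded in a larger space.

Every $u\in W^{1,p}(\Omega,X)$ has a \emph{Haj{\l}asz gradient}: there are a function $g\ge0$ with $\|g\|_p^p\le C(\Omega,p)E_+^p(u)$ and a null set $N$ such that
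\begin{equation}\label{eq:hajlasz}
 d(u(z),u(z'))\le\big(g(z)+g(z')\big)|z-z'|\qquad\text{for }z,z'\in\Omega\setminus N.
\end{equation}
See \cite{Haj96} and \cite[Chapter 10]{HKST15}.

\subsection{Lower semicontinuous functionals}\label{sec:lsc}
Let $\Phi$ assign a value in $[0,\infty]$ to each $u\in W^{1,p}(\Omega,X)$, for every complete $X$, in a way that is invariant under isometric embeddings of the target. We call $\Phi$ a \emph{lower semicontinuous functional} if $\Phi(u)\le\liminf\Phi(u_k)$ whenever a $p$-bounded sequence $(u_k)$ with a fixed target converges in $L^p$ to a Sobolev map $u$. The lower semicontinuous energies and volumes in Theorem~\ref{thm:properties} are functionals of this kind, and we use nothing else about them.

An $L^p$-limit of a $p$-bounded sequence in $W^{1,p}(\Omega,X)$ is again a Sobolev map, and $E_+^p$ is lower semicontinuous. Both follow by taking a weak limit of the functions $\rho$.

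\subsection{Trace theory}
A map $u\in W^{1,p}(\Omega,X)$ has a trace $\tr u\in L^p(\partial\Omega,X)$, equal to its boundary values if $u$ is continuous near $\partial\Omega$ up to the boundary. Sobolev maps on two Lipschitz domains whose traces agree along the common interface glue to a Sobolev map. For $u,v\in W^{1,p}(\Omega,X)$, the function $d(u,v)$ lies in $W^{1,p}(\Omega)$, and
\begin{equation}\label{eq:distance}
 \|\nabla d(u,v)\|_p\le E_+^p(u)^{1/p}+E_+^p(v)^{1/p},\qquad \tr d(u,v)=d(\tr u,\tr v).
\end{equation}
See \cite[Sections 1.6 and 1.12]{KS93} and \cite[Section 3]{LW17}. For real-valued $h\in W^{1,p}(\Omega)$ we have, with $C=C(\Omega,p)$,
\begin{align}
 \|\tr h\|_{L^p(\partial\Omega)}^p&\le C\|h\|_p^{p-1}\big(\|h\|_p+\|\nabla h\|_p\big),\label{eq:trace}\\
 \|h\|_p&\le C\big(\|\nabla h\|_p+\|\tr h\|_{L^p(\partial\Omega)}\big).\label{eq:friedrichs}
\end{align}
The first is the $W^{1,1}$ trace inequality for $|h|^p$ combined with H\"older's inequality. The second is Friedrichs' inequality.

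\subsection{Energy and area of discs}\label{sec:area}
Let $n=p=2$. At almost every $z$, a Sobolev map $u$ has an approximate metric derivative. This is the seminorm $\md_zu$ on $\R^2=\C$ for which $d(u(z+\xi),u(z))-\md_zu(\xi)$ is $o(|\xi|)$ in the sense of approximate limits. It depends measurably on $z$, and with $\|\sigma\|=\max_{|\xi|=1}\sigma(\xi)$ we have
\[
 E_+^2(u)=\int_\Omega\|\md_zu\|^2\,dz.
\]
See \cite[Section 4]{LW17}. If $f$ is a bi-Lipschitz diffeomorphism onto $\Omega$, then $u\circ f$ is Sobolev and $\md_w(u\circ f)=\md_{f(w)}u\circ Df(w)$ almost everywhere.

A definition of area $\mu$ in the sense of convex geometry \cite[Section 2]{LW17} gives a Jacobian $\mathbf J^\mu$ on seminorms. It vanishes on seminorms that are not norms, equals $1$ on the Euclidean norm, and is monotone in the seminorm. It also satisfies $\mathbf J^\mu(\sigma\circ A)=|\det A|\,\mathbf J^\mu(\sigma)$ for linear maps $A$. One sets
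\[
 \Area^\mu(u)=\int_\Omega\mathbf J^\mu(\md_zu)\,dz.
\]
The area is invariant under bi-Lipschitz diffeomorphisms of the domain, and both area and energy are invariant under dilations. We call $\mu$ \emph{lower semicontinuous} if $\Area^\mu$ is a lower semicontinuous functional. For the Hausdorff area, $\mathbf J(\sigma)=\pi/|\{\sigma\le1\}|$ when $\sigma$ is a norm, and lower semicontinuity holds by \cite[Theorem 1]{BI12} and \cite[Corollary 5.8]{LW17}.

\section{Step sequences}\label{sec:step}

\begin{definition}
A sequence $(s_m\colon\Omega\to X_m)$ is a \emph{step sequence} if there are a finite measurable partition $Q_1,\dots,Q_N$ of $\Omega$ and bounded sequences $(x_m^1),\dots,(x_m^N)$ such that $s_m=x_m^i$ on $Q_i$ for all $m$ and $i$. We then define $s_\omega=[x_m^i]$ on $Q_i$.

A map $u\in L^p(\Omega,X_\omega)$ is a \emph{step limit} of a sequence $u_m\in L^p(\Omega,X_m)$ if for every $\varepsilon>0$ there is a step sequence with
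\begin{equation}\label{eq:step}
 \sup_m\|d_m(u_m,s_m)\|_p\le\varepsilon\qquad\text{and}\qquad\|d_\omega(u,s_\omega)\|_p\le\varepsilon.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:distance}
If $u$ and $v$ are step limits of $(u_m)$ and $(v_m)$, then
\[
 \ulim\|d_m(u_m,v_m)-d_\omega(u,v)\|_p=0.
\]
In particular $\|d_\omega(u,v)\|_p=\ulim\|d_m(u_m,v_m)\|_p$, and step limits are unique.
\end{lemma}

\begin{proof}
Choose step sequences $(s_m)$ and $(t_m)$ as in \eqref{eq:step} for $(u_m)$ and $(v_m)$. On each of the finitely many sets of the common refinement of their partitions, $d_m(s_m,t_m)-d_\omega(s_\omega,t_\omega)$ is a constant, and this constant tends to zero along $\omega$. By the triangle inequality, the ultralimit in the statement is at most $4\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:exists}
Every $p$-bounded sequence $(u_m)$ has a step limit.
\end{proposition}

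\begin{proof}
Let $g_m$ and $N_m$ be as in \eqref{eq:hajlasz} for $u_m$, so that $M=\sup_m\|g_m\|_p$ is finite. Given $\eta>0$, use a grid of half-open cubes to partition $\Omega$ into finitely many sets $Q$ of positive measure and diameter at most $\eta$. For each $Q$ and $m$, pick $z_{m,Q}\in Q\setminus N_m$ with
\[
 |Q|\,g_m(z_{m,Q})^p\le\int_Q g_m^p\,dz,
\]
and put $s_m=u_m(z_{m,Q})$ on $Q$. Then \eqref{eq:hajlasz} gives $\|d_m(u_m,s_m)\|_{L^p(Q)}\le2\eta\|g_m\|_{L^p(Q)}$. Summing the $p$-th powers over $Q$, we get
\[
 \sup_m\|d_m(u_m,s_m)\|_p\le2\eta M.
\]
In particular $\|d_m(o_m,s_m)\|_p$ is bounded in $m$. Since $|Q|>0$, the values of the maps $s_m$ on $Q$ form a bounded sequence. Thus $(s_m)$ is a step sequence.

For each $k$ we now have a step sequence $(s_m^k)$ with $\sup_m\|d_m(u_m,s_m^k)\|_p\le1/k$. By Lemma~\ref{lem:distance},
\[
 \|d_\omega(s_\omega^k,s_\omega^l)\|_p=\ulim\|d_m(s_m^k,s_m^l)\|_p\le1/k+1/l.
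\]
Hence $s_\omega^k$ converges in $L^p(\Omega,X_\omega)$ to a map $u$, and $\|d_\omega(u,s_\omega^k)\|_p\le1/k$. This $u$ is a step limit of $(u_m)$.
\end{proof}

\begin{proposition}\label{prop:lsc}
The step limit $u$ of a $p$-bounded sequence $(u_m)$ lies in $W^{1,p}(\Omega,X_\omega)$, and $\Phi(u)\le\ulim\Phi(u_m)$ for every lower semicontinuous functional $\Phi$.
\end{proposition}

\begin{proof}
Put $a=\ulim\Phi(u_m)$. For $k\in\N$, take a step sequence satisfying \eqref{eq:step} with $\varepsilon=1/k$. Denote its finitely many sequences of values by $(x_m^i)$ and put $x^i=[x_m^i]$; we suppress their dependence on $k$. For $\omega$-almost every $m$,
\begin{equation}\label{eq:match}
 \Phi(u_m)\le a+1/k\quad\text{and}\quad|d_m(x_m^i,x_m^j)-d_\omega(x^i,x^j)|\le1/k\ \text{ for all }i,j.
\end{equation}
Fix one such index $m=m_k$.

Form the disjoint union of $X_\omega$ and one copy of $X_{m_k}$ for each $k$. For every $k$ and $i$, declare the pair $x^i_{m_k}$, $x^i$ to be a \emph{bridge} of length $1/k$. Define the distance of two points as the infimal length of finite chains joining them, where each step of a chain either stays in one of the spaces or crosses a bridge.

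Each of the spaces keeps its metric. Indeed, an excursion that leaves $X_\omega$ at $x^i$, passes through $X_{m_k}$ and returns at $x^j$ has length at least
\[
 2/k+d_{m_k}(x_{m_k}^i,x_{m_k}^j)\ge d_\omega(x^i,x^j),
\]
by \eqref{eq:match}. So $X_\omega$ is isometrically embedded. It follows that an excursion leaving $X_{m_k}$ at $x_{m_k}^i$ and returning at $x_{m_k}^j$ has length at least $2/k+d_\omega(x^i,x^j)\ge d_{m_k}(x_{m_k}^i,x_{m_k}^j)$. So $X_{m_k}$ is isometrically embedded too.

Let $Z$ be the completion of this metric space. In $Z$, the two bounds in \eqref{eq:step} and the bridges give
\[
 \|d(u_{m_k},u)\|_p\le\big(2+|\Omega|^{1/p}\big)/k.
\]
Thus $(u_{m_k})$ is a $p$-bounded sequence converging to $u$ in $L^p(\Omega,Z)$. By Section~\ref{sec:lsc}, the map $u$ is Sobolev and $\Phi(u)\le\liminf_k\Phi(u_{m_k})\le a$.
\end{proof}

\section{Proof of Theorems \ref{thm:construction} and \ref{thm:properties}}\label{sec:ultra}
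For a $p$-bounded sequence $(u_m)$, we define $u_\omega$ to be its step limit. By Propositions~\ref{prop:exists} and~\ref{prop:lsc}, it exists and belongs to $W^{1,p}(\Omega,X_\omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For (1), let every $u_m$ be $L$-Lipschitz. Partition $\Omega$ into finitely many measurable sets $Q$ of diameter at most $\eta$, fix points $z_Q\in Q$, and put $s_m=u_m(z_Q)$ on $Q$. Then $s_m$ is uniformly $L\eta$-close to $u_m$, and $s_\omega$ is uniformly $L\eta$-close to the pointwise ultralimit. The latter is therefore the step limit.

For (2), let every $\phi_m$ be $L$-Lipschitz. Composition with $\phi_m$ multiplies distances by at most $L$ and energies by at most $L^p$, so $(\phi_m\circ u_m)$ is $p$-bounded. If $(s_m)$ satisfies \eqref{eq:step} for $(u_m)$ and $u_\omega$, then $(\phi_m\circ s_m)$ is a step sequence. It satisfies \eqref{eq:step} for $(\phi_m\circ u_m)$ and $\phi_\omega\circ u_\omega$, with $L\varepsilon$ in place of $\varepsilon$.

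Property (3) is contained in Lemma~\ref{lem:distance}.

Finally, let $(u_m)\mapsto\widetilde u_\omega$ be another assignment satisfying (1)--(3). Fix $x=[x_m]\in X_\omega$ and a Lipschitz function $h\colon\Omega\to\R$. By (2), both assignments commute with composition by the functions $d_m(x_m,\cdot)$. By (1), both send the constant sequence $(h)$ to $h$. Hence (3) gives
\[
 \|d_\omega(x,\widetilde u_\omega)-h\|_p=\ulim\|d_m(x_m,u_m)-h\|_p=\|d_\omega(x,u_\omega)-h\|_p.
\]
Letting $h$ tend to $d_\omega(x,u_\omega)$ in $L^p(\Omega)$, we find that $d_\omega(x,\widetilde u_\omega)=d_\omega(x,u_\omega)$ almost everywhere. Lemma~\ref{lem:separate} shows that $\widetilde u_\omega=u_\omega$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
Properties (4) and (5) are cases of Proposition~\ref{prop:lsc}.

The functions $h_m=d_m(u_m,v_m)-d_\omega(u_\omega,v_\omega)$ are bounded in $W^{1,p}(\Omega)$ by \eqref{eq:distance}, and $\ulim\|h_m\|_p=0$ by Lemma~\ref{lem:distance}. So \eqref{eq:trace} and \eqref{eq:distance} yield
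\begin{equation}\label{eq:traces}
 \ulim\|d_m(\tr u_m,\tr v_m)-d_\omega(\tr u_\omega,\tr v_\omega)\|_{L^p(\partial\Omega)}=0,
\end{equation}
which implies (6).

For (7), fix $x=[x_m]\in X_\omega$ and apply \eqref{eq:traces} to the constant maps $v_m\equiv x_m$. We obtain that $d_m(\gamma_m,x_m)$ converges along $\omega$ to $d_\omega(\tr u_\omega,x)$ in $L^p(\partial\Omega)$. By equi-continuity, the same functions converge along $\omega$ uniformly to $d_\omega(\gamma_\omega,x)$. The two limits agree almost everywhere, and Lemma~\ref{lem:separate} gives $\tr u_\omega=\gamma_\omega$ almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{thm:energy}}\label{sec:energy}
For $\nu\in\D$, let $A_\nu(\xi)=\xi+\nu\bar\xi$. For a seminorm $\sigma$ on $\C$, put
\[
 I(\sigma,\nu)=\|\sigma\circ A_\nu^{-1}\|^2\det A_\nu.
\]
This function is continuous, and it satisfies
\[
 I(\sigma,0)=\|\sigma\|^2,\qquad I(\sigma,\nu)\le\frac{1+|\nu|}{1-|\nu|}\,\|\sigma\|^2.
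\]
Every real linear map $A$ of $\C$ with $\det A>0$ has the form $cA_\nu$ with $c\in\C\setminus\{0\}$ and $\nu\in\D$, and then
\begin{equation}\label{eq:conformal}
 \|\sigma\circ A^{-1}\|^2\det A=I(\sigma,\nu).
\end{equation}
Thus $I(\md_zu,\nu)$ is the energy density of $u$ after a change of coordinates with Beltrami coefficient $\nu$. We first choose the coefficient.

\begin{lemma}\label{lem:coefficient}
For $u\in W^{1,2}(\D,X)$ and $\varepsilon>0$ there is $\nu\in C_c^\infty(\D,\C)$ with $\sup|\nu|<1$ and
\[
 \int_\D I(\md_zu,\nu(z))\,dz<2\Area^\mu(u)+\varepsilon.
\]
\end{lemma}

\begin{proof}
We claim that $\inf_{\nu\in\D}I(\sigma,\nu)\le2\mathbf J^\mu(\sigma)$ for every seminorm $\sigma$. If $\sigma$ is a norm, John's theorem \cite{Joh48} provides a linear map $A$ with $\det A>0$ and
\[
 |A\xi|/\sqrt2\le\sigma(\xi)\le|A\xi|\qquad\text{for all }\xi.
\]
Then $\|\sigma\circ A^{-1}\|\le1$ and $\det A\le2\mathbf J^\mu(\sigma)$, so the claim follows from \eqref{eq:conformal}. If $\sigma$ vanishes on a line, let $A^{-1}$ scale that line by $t$ and its orthogonal complement by $1/t$. Then \eqref{eq:conformal} equals $\|\sigma\|^2/t^2$, and we let $t\to\infty$.

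Let $\nu_1=0,\nu_2,\nu_3,\dots$ be dense in $\D$. As $N\to\infty$, the functions $\min_{j\le N}I(\md_zu,\nu_j)$ decrease to a limit that is at most $2\mathbf J^\mu(\md_zu)$. They are dominated by the integrable function $\|\md_zu\|^2$. For large $N$, selecting at each $z$ the first minimizing $\nu_j$ with $j\le N$ therefore gives a measurable function $\widehat\nu$ that satisfies the required strict inequality. It takes finitely many values, so $k=\max|\widehat\nu|<1$.

By cutting off and mollifying, $\widehat\nu$ is the almost everywhere limit of a sequence of functions in $C_c^\infty(\D,\C)$ bounded by $k$. The corresponding integrands are dominated by $\frac{1+k}{1-k}\|\md_zu\|^2$, so the strict inequality holds for one of these functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Define $U=u$ on $\D$ and $U(z)=\gamma(z/|z|)$ for $|z|\ge1$. The traces match on $\Sone$, so $U$ is Sobolev on every disc $B_r$. For almost every $z$ outside $\D$ we have $\|\md_zU\|\le L/|z|$, and $\mathbf J^\mu(\md_zU)=0$ because $U$ is radially constant there.

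Let $\nu$ be given by Lemma~\ref{lem:coefficient}, let $\psi$ be its principal solution, and put $f=\psi^{-1}$. Define a Lipschitz map $F\colon\overline B_6\to\C$ by
\[
 F(w)=\begin{cases} f(w)&\text{if }|w|\le5,\\ w+(6-|w|)\big(f(w)-w\big)&\text{if }5\le|w|\le6,\end{cases}
\]
and put $V=U\circ F$. We do not need $F$ to be injective. By Lemma~\ref{lem:koebe},
\[
 \D\subset f(B_5)\subset B_8,
\]
and on the annulus $5<|w|<6$ we have
\[
 |F(w)|\ge|w|-3\ge2,\qquad\|DF(w)\|\le1+|f'(w)-1|+|f(w)-w|\le5.
\]

On $B_5$ the map $V=U\circ f$ is Sobolev, because $f$ is a diffeomorphism of the plane. On $\{3\le|w|\le6\}$ we have $|F|>1$, so there $V=\gamma(F/|F|)$ is Lipschitz. Hence $V\in W^{1,2}(B_6,X)$, and its trace is $w\mapsto\gamma(w/6)$.

On the annulus $5<|w|<6$, the map $V$ factors through the Lipschitz map $F/|F|$ into $\Sone$, whose differential has rank at most one. So the annulus carries no area, and
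\[
 \Area^\mu(V)=\Area^\mu\big(U|_{f(B_5)}\big)=\Area^\mu(u).
\]

It remains to estimate the energy. On the annulus, $\|\md_wV\|\le5L/2$, so its contribution is at most $11\pi(5L/2)^2$. On $B_5$ we substitute $w=\psi(z)$. The Beltrami equation says that $D\psi(z)=\psi_z(z)A_{\nu(z)}$, so \eqref{eq:conformal} gives
\begin{align*}
 \int_{B_5}\|\md_wV\|^2\,dw
 &=\int_{f(B_5)}\|\md_zU\circ D\psi(z)^{-1}\|^2\det D\psi(z)\,dz\\
 &\le\int_\D I(\md_zu,\nu(z))\,dz+\int_{B_8\setminus\D}\frac{L^2}{|z|^2}\,dz\\
 &\le2\Area^\mu(u)+\varepsilon+2\pi L^2\log8.
\end{align*}
Here we used that $\nu=0$ outside $\D$. Since $275\pi/4+2\pi\log8<230$, the map $v(z)=V(6z)$ has all the required properties.
\end{proof}

\section{Stability results}\label{sec:stability}

\subsection{Proof of Theorem \ref{thm:filling}}
For $\omega$-almost every $m$, the number $a_m=\Fill^\mu_{X_m}(\gamma_m)$ is at most $a+1$. For the remaining $m$, replace $\gamma_m$ by the constant curve at $o_m$. This changes neither $\gamma_\omega$ nor $a$, and now $a_m\le a+1$ for all $m$.

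Apply Theorem~\ref{thm:energy} with $\varepsilon=1/m$ to a filling of $\gamma_m$ of area at most $a_m+1/m$. We obtain $v_m\in W^{1,2}(\D,X_m)$ with
\[
 \tr v_m=\gamma_m,\qquad\Area^\mu(v_m)\le a_m+\frac1m,\qquad E_+^2(v_m)\le2a_m+230L^2+\frac3m.
\]
The energies are bounded and the traces are equi-bounded. Hence \eqref{eq:friedrichs}, applied to $d_m(o_m,v_m)$, shows that $(v_m)$ is $2$-bounded. By parts (4), (5) and (7) of Theorem~\ref{thm:properties}, the map $u=v_\omega$ is as required. \qed

\subsection{Dehn functions in ultralimits}
The length space assumption is needed only to lift curves. The following lemma is known \cite[Corollary 2.6]{LWY20}, and we include a proof for completeness.

\begin{lemma}\label{lem:lift}
If the $X_m$ are length spaces, then every Lipschitz curve $\gamma\colon\Sone\to X_\omega$ is the pointwise ultralimit of a Lipschitz bounded sequence $(\gamma_m\colon\Sone\to X_m)$ with $\ulim\ell(\gamma_m)\le\ell(\gamma)$.
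\end{lemma}

\begin{proof}
For $k\ge0$, let $T_k$ be the set of $2^k$-th roots of unity. For each $t\in\bigcup_kT_k$, fix a representative $\gamma(t)=[x_m(t)]$. Call $k$ \emph{good for $m$} if
\[
 d_m(x_m(t),x_m(t'))<d_\omega(\gamma(t),\gamma(t'))+4^{-k}
\]
for all consecutive $t,t'\in T_k$. The value $k=0$ is good for every $m$, and each $k$ is good for $\omega$-almost every $m$. So the largest $k=k(m)\le m$ that is good for $m$ satisfies $\ulim k(m)=\infty$.

On the arc between consecutive points $t,t'\in T_{k(m)}$, let $\gamma_m$ be a constant speed curve from $x_m(t)$ to $x_m(t')$ of length less than $d_\omega(\gamma(t),\gamma(t'))+4^{-k(m)}$. Then
\[
 \gamma_m(1)=x_m(1),\qquad\LIP(\gamma_m)\le\LIP(\gamma)+1,\qquad\ell(\gamma_m)\le\ell(\gamma)+2^{-k(m)}.
\]
The pointwise ultralimit agrees with $\gamma$ on every $T_k$, and hence everywhere by continuity.
\end{proof}

Theorem~\ref{thm:dehn} is the case of the next result in which $\mu$ is the Hausdorff area and $\delta_m=\delta$.

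\begin{theorem}\label{thm:coarse}
Let $\mu$ be a lower semicontinuous area, let $0<r_0\le\infty$, and let $\delta\colon(0,r_0)\to(0,\infty)$ be right-continuous. Suppose that $r_m\to0$ and that $\delta_m\to\delta$ pointwise on $(0,r_0)$. If the $X_m$ are complete pointed length spaces with $\delta^\mu_{X_m}\le\delta_m$ on $(r_m,r_0)$, then $\delta^\mu_{X_\omega}\le\delta$ on $(0,r_0)$.
\end{theorem}

\begin{proof}
Let $0<r<r'<r_0$ and let $\gamma\colon\Sone\to X_\omega$ be Lipschitz with $\ell(\gamma)\le r$. Take $(\gamma_m)$ from Lemma~\ref{lem:lift}. For $\omega$-almost every $m$ we have $\ell(\gamma_m)\le r'$ and $r_m<r'$, and hence $\Fill^\mu_{X_m}(\gamma_m)\le\delta_m(r')$. Theorem~\ref{thm:filling} gives
\[
 \Fill^\mu_{X_\omega}(\gamma)\le\ulim\delta_m(r')=\delta(r').
\]
Now let $r'$ decrease to $r$ and take the supremum over $\gamma$.
\end{proof}

\end{document}
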